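\documentclass{siamltex}

\usepackage{amsmath, amssymb}

\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand{\rkp}{\operatorname{rank}_+}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Tensor Rank, Cancellation, Inequalities, and Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\maketitle

\begin{abstract}
A general $n\times n\times n$ tensor has complex rank about $n^2/3$, but every integer from the generic rank up to $n^2$ occurs as the nonnegative rank on a set of positive volume. We determine, to leading order, which of these values are likely. If the entries of the uniform tensor are perturbed independently by a relative amount $\delta$, the nonnegative rank is asymptotic to $n^2$ for $\delta\gg n^{-1/4}$, to $n^2/2$ for $n^{-1/3}\ll\delta\ll n^{-1/4}$, and to $n^2/3$ for $\delta\ll n^{-1/3}$. For tensors of any order $d\ge3$ there are $d$ phases, with nonnegative ranks $n^{d-1}/j$, and the transitions occur at $\delta\asymp n^{-(j-1)/(2j)}$. The lower bounds show that a decomposition with limited cancellation can make use of only $j$ of the $d$ factors in a typical term. The matching upper bounds come from deforming a suitable decomposition of the zero tensor.

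There are three applications. For random real tensors we find, up to a constant factor, the amount of cancellation forced by a given number of rank-1 terms. For the latent class model we obtain the transitions above, and show that all but a vanishing fraction of probability distributions require $(1-o(1))n^{d-1}$ classes, which is $d$ times the number at which the model ceases to satisfy any non-trivial polynomial equation. For contingency tables we show that the number of classes needed to fit sampling noise jumps as the sample size grows.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{TENSOR RANK, CANCELLATION, INEQUALITIES, AND PHASE TRANSITIONS}{TENSOR RANK, CANCELLATION, INEQUALITIES, AND PHASE TRANSITIONS}

\section{Introduction}

The joint distribution of $d$ random variables, each with $n$ states, is an $n\times\cdots\times n$ tensor. The variables are independent given a hidden variable with $r$ states exactly when this tensor is a sum of $r$ nonnegative tensors of rank 1. Such distributions form the \emph{latent class model} with $r$ classes, and the least possible $r$ is the \emph{nonnegative rank} of the tensor. The model is a semialgebraic set. Its equations, or invariants, are those of the complex tensors of rank at most $r$, and they determine its dimension. Its inequalities are much less well understood, and it is natural to ask how much difference they make.

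\smallskip

In a few cases the inequalities are known explicitly. For two classes they are given in \cite{ZS,ARSZ}. For three variables and $r=n$ classes with non-singular parameters, they were found by Allman, Jarvis, Rhodes, and Sumner \cite{AJRS}, and this description extends to phylogenetic trees \cite{ART}. These results rest on the uniqueness of the decomposition, which reduces the problem to testing the signs of its factors. No comparable description is available when $r$ is much larger than $n$.

For large $r$, what is known about $n\times n\times n$ tensors leaves a wide gap. The generic complex rank is $\lceil n^3/(3n-2)\rceil$ for $n\ne3$ \cite{Strassen,Lickteig}, so with about $n^2/3$ classes the model has full dimension and has no non-trivial invariants. Buczy\'nski and Micha{\l}ek \cite{BM} recently showed that even the maximal rank, over $\R$ or $\mathbb C$, is $n^2/3+O(n^{3/2})$. The maximal nonnegative rank, however, is $n^2$. Qi, Comon, and Lim \cite{QCL} showed that every integer between the generic rank and $n^2$ is the nonnegative rank on some open set, and Sumi, Miyazaki, and Sakata \cite{SMS} proved the corresponding statement for all formats. These results do not tell us the size of the open sets. They allow the possibility that nearly all distributions behave as the parameter count suggests, and also the possibility that nearly none do.

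\medskip

In this work we show that both behaviors occur, at different distances from the uniform distribution, with further phases between them. Let $P$ be an $n\times n\times n$ tensor whose entries are independent and uniform on $[1-\delta,1+\delta]$, where $0<\delta\le 1$. We prove that, with probability tending to 1, its nonnegative rank satisfies
\begin{equation}\label{eq:three}
\rkp P=(1+o(1))\cdot
\begin{cases}
n^2 & \text{if } \delta\gg n^{-1/4},\\
n^2/2 & \text{if } n^{-1/3}\ll\delta\ll n^{-1/4},\\
n^2/3 & \text{if } \delta\ll n^{-1/3}.
\end{cases}
\end{equation}
Here $\ll$ means that the ratio tends to 0, however slowly, so both transitions are located to within constant factors. For tensors of any fixed order $d\ge3$ there are $d$ phases. In the $j$th the nonnegative rank is asymptotic to $n^{d-1}/j$, and for $j\ge2$ this phase is entered when $1/\delta$ exceeds the order of
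\begin{equation}\label{eq:kappa}
\kappa_j=n^{(j-1)/(2j)}.
\end{equation}

The explanation lies in cancellation. A rank-1 term has $d$ factors, and hence about $dn$ parameters. However, if the absolute values of the terms of a decomposition add up to much less than $\kappa_{j+1}$, then in a typical term all but $j$ factors can be rounded coarsely with little effect on the sum. Only $jn$ parameters per term remain for fitting a tensor with entries of size 1. A nonnegative decomposition of $P/\delta$ is subject to just such a constraint, with $1/\delta$ as the bound.

The rounding uses Maurey's empirical method \cite{Pisier}, and the resulting count of parameters uses Warren's bound on sign patterns \cite{Warren}. More work is needed to show that this obstruction is the only one. We begin from a decomposition of the zero tensor at which the derivative of the parameterization is surjective. Regular decompositions of zero also appear in \cite{BM}. By itself such a decomposition only shows that sufficiently small tensors have small rank, whereas we need the correct order of magnitude of `sufficiently small', along with control of the factors entry by entry. We obtain these by combining a contraction argument, Gaussian concentration, and a finite group of symmetries.

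Our results are asymptotic. They do not give a semialgebraic description of the model, lower order terms in \eqref{eq:three}, or the behavior within the transition windows. The upper bounds are proved for random perturbations, and not for all perturbations of a given size.

\medskip

The sections are arranged as follows. In \S \ref{sec:defs} we introduce a measure of cancellation, the envelope of a decomposition, and relate it to nonnegative rank. The lower bound is proved in \S \ref{sec:lower}. In \S \ref{sec:zero} we build the decompositions of zero that we need, and in \S \ref{sec:construct} we deform them to prove the upper bound.

The remaining sections give applications. In \S \ref{sec:real} we determine the tradeoff between the length of a decomposition of a random real tensor and the cancellation in it. In \S \ref{sec:stat} we prove the general form of \eqref{eq:three}, and show that a distribution chosen uniformly from the whole probability simplex needs $(1-o(1))n^{d-1}$ classes. In \S \ref{sec:tables} we interpret $\delta$ as sampling error in a contingency table.

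\section{Tensors, envelopes, and nonnegative rank}\label{sec:defs}

Throughout, $d\ge 3$ is fixed, tensors lie in $(\R^n)^{\otimes d}$, and $N=n^d$. We write $[n]=\{1,\dots,n\}$, and let $J$ be the tensor with all entries 1. The Euclidean norm of an array is $\|\cdot\|$, its other entrywise norms are $\|\cdot\|_p$, and the operator norm of a linear map is $\|\cdot\|_\op$. Distances are Euclidean. The numbers $\kappa_1,\dots,\kappa_d$ are given by \eqref{eq:kappa}, and we set $\kappa_{d+1}=\infty$.

The nonnegative rank $\rkp P$ is unchanged by positive scaling, so we do not require entries to sum to 1. Writing a nonnegative tensor as the sum of its fibers in one index shows that $\rkp P\le n^{d-1}$.

\smallskip

\begin{definition}
The \emph{envelope} of a decomposition $T=\sum_{c=1}^r T_c$ into real tensors of rank at most 1 is the tensor $\sum_{c=1}^r|T_c|$, with absolute values taken entrywise. We denote by $\mathcal T(r,\kappa)$ the set of tensors having a decomposition with at most $r$ terms whose envelope has Euclidean norm at most $\kappa\sqrt N$.
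\end{definition}

\smallskip

The envelope of a nonnegative decomposition of $P$ is $P$ itself. Conversely, a decomposition with a small envelope can be made nonnegative by adding $J$, at the cost of few extra terms.

\smallskip

\begin{proposition}\label{prop:positive}
Let $b$ be a positive integer. Suppose $T$ has a decomposition with $r$ terms whose envelope has all entries at most $1/(d(2b)^d)$. Then $J+T$ is nonnegative, and
$$\rkp(J+T)\le r+d\lceil n/b\rceil n^{d-2}.$$
\end{proposition}

\begin{proof}
Write $T=\sum_c v_c^1\otimes\cdots\otimes v_c^d$, and partition $[n]$ into $\lceil n/b\rceil$ blocks of size at most $b$. Let $w_c^l(i)$ be the sum of $|v_c^l|$ over the block containing $i$. Then $w_c^l$ is constant on blocks, $|v_c^l|\le w_c^l$, and the entries of $\sum_c w_c^1\otimes\cdots\otimes w_c^d$ are at most $1/(d2^d)$. Consequently the tensors
$$F_l=\sum_c v_c^1\otimes\cdots\otimes v_c^{l-1}\otimes w_c^l\otimes(v_c^{l+1}+w_c^{l+1})\otimes\cdots\otimes(v_c^d+w_c^d)$$
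satisfy $\|F_l\|_\infty\le 1/d$. By telescoping,
$$J+T=\sum_c (v_c^1+w_c^1)\otimes\cdots\otimes(v_c^d+w_c^d)+\sum_{l=1}^d\left(J/d-F_l\right).$$
The first sum has $r$ nonnegative terms. Each $J/d-F_l$ is nonnegative, and is constant on blocks in its $l$th index. It is therefore a sum of $\lceil n/b\rceil n^{d-2}$ nonnegative terms, each a product of the indicator vector of a block, $d-2$ standard basis vectors, and one nonnegative vector.
\end{proof}

\smallskip

\begin{definition}
A \emph{noise tensor} $Z$ is a random tensor with independent entries, each distributed as $\varphi(g)$. Here $g$ is a standard normal variable, and $\varphi$ is a fixed odd Lipschitz function for which $\varphi(g)$ has a bounded density.
\end{definition}

\smallskip

Standard normal entries, and entries uniform on $[-1,1]$, are the main examples. The law of $Z$ is unchanged by permuting entries and changing their signs. Also, by Gaussian concentration \cite[Theorem 5.6]{BLM}, any $L$-Lipschitz real function $f$ satisfies
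\begin{equation}\label{eq:conc}
\PP\big(|f(Z)-\E f(Z)|>t\big)\le 2\exp(-c_\varphi t^2/L^2),
\end{equation}
where $c_\varphi>0$ depends only on $\varphi$. In particular, for a suitable constant $B$ we have $\|Z\|\le B\sqrt N$ with probability at least $1-e^{-N}$.

\section{Tensors with small envelope, and the volume near them}\label{sec:lower}

We first show that $\mathcal T(r,\kappa)$ lies close to a union of sets, each having about $jnr$ parameters. In this section $C,C_0,c_0$ denote positive constants depending only on $d$.

\smallskip

\begin{lemma}\label{lem:round}
Let $1\le j\le d$, $0<\epsilon<1$, and $r\le(1-\epsilon)n^{d-1}/j$, and put $D=\lfloor(1-\epsilon/2)N\rfloor$. There is a collection of at most $9^{dN}$ polynomial maps $\R^D\to(\R^n)^{\otimes d}$, of degree at most $d$, such that every tensor in $\mathcal T(r,\kappa)$ is within distance
$$C\epsilon^{-1/4}\,\frac{\kappa}{\kappa_{j+1}}\,\sqrt N$$
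of a point in the image of one of them.
\end{lemma}

\begin{proof}
Call $v\in\R^n$ \emph{discrete} if $nv$ is an integer vector and $\|v\|_1=1$. There are at most $2^n\binom{2n-1}{n}\le 8^n$ discrete vectors. Consider sums of $r$ rank-1 terms in which each factor is either a specified discrete vector or a vector of indeterminates, with at most $D$ indeterminates in all. There are at most $(8^n+1)^{dr}\le 9^{dN}$ such expressions, and these are our maps. If $j=d$, all factors may be taken indeterminate, and there is nothing more to prove.

Suppose $j<d$. The maps used below have an indeterminate factor in every term, so their images are closed under scaling, and we may assume $\kappa=1$. Let $T=\sum_cT_c$ be a decomposition exhibiting $T\in\mathcal T(r,1)$, and ignore its zero terms. With $\mu_c=\|T_c\|_1$ and $\nu_c=\|T_c\|^2$, the bound on the envelope gives
\begin{equation}\label{eq:munu}
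\sum_c\mu_c\le N,\qquad \sum_c\nu_c\le N.
\end{equation}
At most $\epsilon N/(2dn)$ terms have $\mu_c>2dn/\epsilon$. We leave these unchanged, using at most $\epsilon N/2$ indeterminates for their factors.

Write any other term as $T_c=\mu_c\,v^1\otimes\cdots\otimes v^d$ with $\|v^l\|_1=1$, and put $\xi_l=\|v^l\|^2$, so that $1/n\le\xi_l\le1$. Keep the $j$ factors with the smallest $\xi_l$. Over all terms this uses at most $jnr\le(1-\epsilon)N$ indeterminates, into which we absorb the scalars $\mu_c$. Replace each remaining factor $v^l$ by the discrete vector
$$\hat v^l=\frac1n\sum_{t=1}^n\operatorname{sign}(v^l(i_t))\,e_{i_t},$$
where the $i_t$ are drawn from the probability distribution $|v^l|$, and all draws for all factors and terms are independent. Then $\E\hat v^l=v^l$ and $\E\|\hat v^l\|^2\le\xi_l+1/n\le2\xi_l$. The resulting term $\hat T_c$ has mean $T_c$, and so
$$\E\|\hat T_c-T_c\|^2=\E\|\hat T_c\|^2-\|T_c\|^2\le\frac{2^d\mu_c^2}{n}\sum_{l\text{ replaced}}\ \prod_{l'\ne l}\xi_{l'}.$$

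If the $l$th factor was replaced, at least $j+1$ of the $\xi_{l'}$ are at most $\xi_l$, and the others are at most 1. Thus $\xi_l^{j+1}\ge\xi_1\cdots\xi_d=\nu_c/\mu_c^2$, and hence $\prod_{l'\ne l}\xi_{l'}\le(\nu_c/\mu_c^2)^{j/(j+1)}$. It follows that
$$\E\|\hat T_c-T_c\|^2\le\frac{d2^d}{n}\,\mu_c^{2/(j+1)}\nu_c^{j/(j+1)}\le\frac{d2^d}{n}\left(\frac{2dn}{\epsilon}\right)^{1/(j+1)}(\mu_c+\nu_c).$$
The errors in different terms are independent with mean zero. By \eqref{eq:munu}, the expected squared norm of the total error is therefore at most
$$C\epsilon^{-1/2}n^{-j/(j+1)}N=C\epsilon^{-1/2}\kappa_{j+1}^{-2}N.$$
Some outcome of the draws does at least this well.
\end{proof}

\smallskip

We use the following form of Warren's theorem \cite{Warren,Alon}: If $m\ge D$, then $m$ real polynomials of degree at most $d$ in $D$ variables take at most $(8edm/D)^D$ sign patterns in $\{-,0,+\}^m$. We also use that a ball of radius $t\sqrt N$ in $\R^N$ has volume at most $(5t)^N$.

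\smallskip

\begin{lemma}\label{lem:tube}
Let $f:\R^D\to\R^N$ be a polynomial map of degree at most $d$, where $1\le D\le N$, and let $0<\eta\le1\le B$. In any ball of radius $B\sqrt N$, the points at distance less than $2\eta\sqrt N$ from the image of $f$ form a set of volume at most $(CB)^N\eta^{N-D}$.
\end{lemma}

\begin{proof}
Only the part of the image in the concentric ball of radius $3B\sqrt N$ is relevant. The half-open unit lattice cubes meeting that ball lie in a ball of radius $4B\sqrt N$, so there are at most $(20B)^N$ of them. Divide each into half-open cubes of side $1/M$, where $M=\lceil1/\eta\rceil$. Whether $f(y)$ lies in a given unit cube, and if so in which small cube, is determined by the signs of $N(M+1)\le3N/\eta$ polynomials, each a coordinate of $f$ minus a constant. Since $(N/D)^D\le e^N$, the image meets at most
$$\left(\frac{24edN}{\eta D}\right)^D\le C^N\eta^{-D}$$
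small cubes in each unit cube. The points within $2\eta\sqrt N$ of a small cube lie in a ball of radius $3\eta\sqrt N$, whose volume is at most $(15\eta)^N$. Multiplying the three bounds proves the claim.
\end{proof}

\smallskip

\begin{theorem}\label{thm:lower}
Let $1\le j\le d$, $0<\epsilon<1$, and $0<\eta\le1\le B$, and suppose
$$r\le(1-\epsilon)\,n^{d-1}/j,\qquad \kappa\le c_0\,\epsilon^{1/4}\eta\,\kappa_{j+1}.$$
Let $Y$ be a random tensor whose entries are independent, with densities bounded by $B$. Then for any fixed tensor $Y_0$,
$$\PP\Big(\|Y-Y_0\|\le B\sqrt N\ \text{ and }\ \dist\big(Y,\mathcal T(r,\kappa)\big)<\eta\sqrt N\Big)\le\big(C_0B^2\eta^{\epsilon/2}\big)^N.$$
\end{theorem}

\begin{proof}
Choose $c_0$ so that the distance in Lemma \ref{lem:round} is at most $\eta\sqrt N$. On the stated event, $Y$ is then at distance less than $2\eta\sqrt N$ from one of at most $9^{dN}$ images. Apply Lemma \ref{lem:tube} to each of them, noting that $N-D\ge\epsilon N/2$ and that the density of $Y$ is at most $B^N$.
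\end{proof}

\section{Certain decompositions of zero}\label{sec:zero}

To match Theorem \ref{thm:lower} we need decompositions in which varying only $j$ factors of each term is enough to move the sum in every direction. In this section we work in $W=(\R^k)^{\otimes d}$. Later $k$ will be a large constant.

Fix $2\le j\le d$. For a tuple $u=(u^1,\dots,u^d)$ of vectors in $\R^k$, let
$$\tau(u)=\sum_{l=1}^j u^1\otimes\cdots\otimes u^{l-1}\otimes\R^k\otimes u^{l+1}\otimes\cdots\otimes u^d\ \subseteq W.$$
If all $u^l$ are non-zero, this space has dimension $e=j(k-1)+1$. For $j=d$ it is the tangent space to the variety of rank-1 tensors. The proof of the next lemma is the stationarity argument of Blomenhofer and Casarotti \cite{BC}, which goes back to \AA dlandsvik \cite{Adlandsvik}. We include it for completeness.

\smallskip

\begin{lemma}\label{lem:span}
For some $s\le k^d/e+e$, there are tuples $u_1,\dots,u_s$ with $\tau(u_1)+\cdots+\tau(u_s)=W$.
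\end{lemma}

\begin{proof}
The group $G=GL(k,\R)^d$ acts irreducibly on $W$, and transitively on tuples of non-zero vectors. Fix one such tuple $u_0$. For Zariski-general $u_1,u_2,\dots$, put $W_s=\tau(u_1)+\cdots+\tau(u_s)$ and $a_s=\dim(W_s\cap\tau(u_0))$. Then $0=a_0\le a_1\le\cdots\le e$, and by transitivity $\dim W_{s+1}=\dim W_s+e-a_s$.

We claim that $a_s=a_{s+1}>0$ implies $W_s=W$. For $0\le i\le s$, let
$$Y_i=\tau(u_0)\cap\big(\tau(u_{i+1})+\cdots+\tau(u_{i+s})\big).$$
Both $Y_i$ and $Y_{i+1}$ have dimension $a_s$, and they lie in a common space of dimension $a_{s+1}$, so they are equal. Thus $Y_0=Y_s$. Fixing general $u_{s+1},\dots,u_{2s}$ and a non-zero $y\in Y_s$, we find that $y\in W_s$ for all $(u_1,\dots,u_s)$ in a non-empty Zariski-open set. Choose a point of this set. Its translate by a general $g\in G$ is also in the set, so $g^{-1}y\in W_s$ for general $g$, and hence for all $g$. Irreducibility proves the claim.

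Now consider those $s$ for which $W_s\ne W$. At most $k^d/e$ of them have $a_s=0$. By the claim, $a_s$ is strictly increasing on the others, so there are at most $e$ of those.
\end{proof}

\smallskip

We next arrange for the terms to sum to zero. Appending their negatives would double their number. Instead we place copies of them in a pattern whose sum has small rank. For a group $\Gamma=\F_2^t$, let
$$\Delta=\{\gamma\in\Gamma^d:\gamma_1+\cdots+\gamma_d=0\}.$$
For every $\beta\in\Gamma^d$ and every $l$, exactly one element of $\Delta$ agrees with $\beta$ outside position $l$. We denote it by $\beta^{(l)}$.

\smallskip

\begin{proposition}\label{prop:zero}
For every $\epsilon>0$ there is an integer $q_0$ with the following property. For each sufficiently large multiple $k$ of $q_0$, there are $s\le(1+\epsilon)k^{d-1}/j$ tuples $u_1,\dots,u_s$ such that
$$\sum_{a=1}^s u_a^1\otimes\cdots\otimes u_a^d=0,\qquad \sum_{a=1}^s\tau(u_a)=W.$$
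\end{proposition}

\begin{proof}
Let $|\Gamma|=q_0$ and $k=q_0k'$, and identify $\R^k$ with $\R^\Gamma\otimes\R^{k'}$. Take tuples $v_1,\dots,v_{s'}$ in $\R^{k'}$ as in Lemma \ref{lem:span}. Since $d\ge3$, we have $s'\le(1+o(1))(k')^{d-1}/j$ as $k'\to\infty$. Consider the $q_0^{d-1}s'$ tuples
$$(e_{\gamma_1}\otimes v_a^1,\ \dots,\ e_{\gamma_d}\otimes v_a^d),\qquad\gamma\in\Delta,\ a\in[s'].$$

The space $W$ is a direct sum of blocks $(\R^{k'})^{\otimes d}$, indexed by $\beta\in\Gamma^d$. Varying the $l$th factor of the tuple with $\gamma=\beta^{(l)}$ produces, in block $\beta$, the $l$th summand of $\tau(v_a)$. Thus the spaces $\tau$ of these tuples span every block.

The characters $\chi$ of $\Gamma$ are real vectors in $\R^\Gamma$, and
$$\sum_{\gamma\in\Delta}e_{\gamma_1}\otimes\cdots\otimes e_{\gamma_d}=\frac1{q_0}\sum_\chi\chi\otimes\cdots\otimes\chi.$$
Hence the sum of the rank-1 tensors given by our tuples has real rank at most $q_0s'$, and it can be cancelled by that many more. The total number is $(q_0^{d-1}+q_0)s'$, which satisfies the stated bound if first $q_0$ and then $k'$ are large.
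\end{proof}

\section{Construction of decompositions, and the size of their envelopes}\label{sec:construct}

This section is devoted to proving the counterpart of Theorem \ref{thm:lower}.

\smallskip

\begin{theorem}\label{thm:upper}
Let $2\le j\le d$ and $\epsilon>0$, and let $Z$ be a noise tensor. There is a constant $C$ such that, with probability tending to 1 as $n\to\infty$, $Z$ has a decomposition with at most $(1+\epsilon)n^{d-1}/j$ terms whose envelope has all entries at most $C\kappa_j$.
\end{theorem}

\smallskip

Fix $k$ and $u_1,\dots,u_s$ as in Proposition \ref{prop:zero}. Until the end of the proof we assume $n=kq$, where $q=2^t$ is large, and let $\Gamma=\F_2^t$. In this section $C$, and the constants implicit in $O(\cdot)$ and $\Omega(\cdot)$, may depend on $d$, $\varphi$, $k$, and the $u_a$, but not on $q$. Put
\begin{equation}\label{eq:scales}
h=n^{1/j},\qquad \sigma=\sqrt h/n.
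\end{equation}

\subsection{The parameterization and its symmetries}

Identify $\R^n$ with $\R^\Gamma\otimes\R^k$. A tensor $T$ is then an array of blocks $T[\beta]\in W$, for $\beta\in\Gamma^d$. Our terms are indexed by pairs $c=(\gamma,a)\in\Delta\times[s]$, so their number is
$$q^{d-1}s\le(1+\epsilon)n^{d-1}/j.$$
Let $b_c^l=e_{\gamma_l}\otimes u_a^l$. The unknown $x$ consists of vectors $x_c^l\in\R^n$ for $l\le j$, and we set $x_c^l=0$ for $l>j$. Define
$$\Phi(x)=\sum_c(b_c^1+x_c^1)\otimes\cdots\otimes(b_c^d+x_c^d).$$
By Proposition \ref{prop:zero}, $\Phi(0)=0$. Write $\Phi=\Lambda+\Psi$, where $\Lambda$ is the linear part.

We also arrange the coordinates of $x$ in blocks $x[\beta]\in(\R^k)^{sj}$, $\beta\in\Gamma^d$, by
$$x[\beta]_{a,l}=x^l_{(\beta^{(l)},a)}(\beta_l,\cdot).$$
Each coordinate appears exactly once. In these terms $(\Lambda x)[\beta]=\Lambda_0\,x[\beta]$, for a fixed linear map $\Lambda_0$ whose image is $\sum_a\tau(u_a)=W$. Applying one right inverse of $\Lambda_0$ in every block, we obtain a right inverse $R$ of $\Lambda$ with $\|R\|_\op\le C$.

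Let $\mathcal G$ be the finite group generated by the operations
\begin{equation}\label{eq:sym}
X[\beta]\mapsto X[\beta+\alpha],\qquad X[\beta]\mapsto\chi(\beta_1+\cdots+\beta_d)\,X[\beta],
\end{equation}
for $\alpha\in\Delta$ and $\chi$ a character of $\Gamma$. It acts orthogonally, both on tensors and on arrays $x$.

\smallskip

\begin{lemma}\label{lem:sym}
The maps $\Lambda$, $R$, and $\Psi$ commute with $\mathcal G$. An array $x$ fixed by $\mathcal G$ has the form $x^l_{(\gamma,a)}=e_{\gamma_l}\otimes y_a^l$, with $y_a^l\in\R^k$ independent of $\gamma$.
\end{lemma}

\begin{proof}
The claim is clear for $\Lambda$ and $R$, so consider $\Phi$. The first operation in \eqref{eq:sym} replaces $x^l_{(\gamma,a)}(\beta_l,\cdot)$ by $x^l_{(\gamma+\alpha,a)}(\beta_l+\alpha_l,\cdot)$. The same substitution leaves the $b_c^l$ unchanged, so $\Phi(x)[\beta]$ is replaced by $\Phi(x)[\beta+\alpha]$. The second operation multiplies $x^l_{(\gamma,a)}(\beta_l,\cdot)$ by $\chi(\beta_l)\chi(\gamma_l)$. This too leaves the $b_c^l$ unchanged, and since $\gamma\in\Delta$ the product of these signs over all $l\in[d]$ is $\chi(\beta_1+\cdots+\beta_d)$. Thus $\Phi$, and hence $\Psi$, commutes with $\mathcal G$.

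If $x$ is fixed, the second operation forces $x[\beta]=0$ for $\beta\notin\Delta$, and the first forces $x[\beta]$ to be constant on $\Delta$. This is the stated form.
\end{proof}

\smallskip

The vectors $b_c^l$ are concentrated on few coordinates, which would make the envelope too large. We spread them out by a change of basis. Split the $t$ coordinates of $\Gamma$ into $j$ nearly equal sets, giving
$$\Gamma=H_1\oplus\cdots\oplus H_j,\qquad |H_l|\asymp h,$$
and let $H_l=0$ for $l>j$. Writing $\R^n=(\R^2)^{\otimes t}\otimes\R^k$, let $O_l$ apply the matrix $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to those factors $\R^2$ that correspond to $H_l$, and the identity to all other factors. Then $O=O_1\otimes\cdots\otimes O_d$ is an orthogonal involution. For $\gamma_l\in\Gamma$ and $v\in\R^k$,
\begin{equation}\label{eq:spread}
\begin{gathered}
O_l(e_{\gamma_l}\otimes v)\ \text{ is supported on }(\gamma_l+H_l)\times[k],\\
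\|O_l(e_{\gamma_l}\otimes v)\|_\infty\le|H_l|^{-1/2}\|v\|.
\end{gathered}
\end{equation}

The operations \eqref{eq:sym} act on tensors as tensor products of identity matrices and the matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Conjugation by $O$ exchanges these two matrices in some of the factors, and so again gives signed permutations of the entries. Therefore \emph{the law of $OZ$ is invariant under $\mathcal G$}.

\subsection{The nonlinear terms}

For $S\subseteq[j]$ with $|S|\ge2$, an \emph{$S$-family} is a set $F$ consisting of all indices $(\gamma,a)$ with prescribed values of $\gamma_l$ for $l\in[d]\smallsetminus S$. It has $sq^{|S|-1}$ elements. Let $X_F^l$ be the matrix whose columns are the $x_c^l$ for $c\in F$, and define
$$\tn{x}=\max\big\{\|X^l_F\|_\op:\ S\subseteq[j],\ |S|=2,\ l\in S,\ F\text{ an $S$-family}\big\}.$$
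This is a norm, and $\|x_c^l\|\le\tn x$ for all $c,l$. It is $\mathcal G$-invariant, since $\mathcal G$ only permutes these matrices, permutes their rows and columns, and changes the signs of rows and columns.

\smallskip

\begin{lemma}\label{lem:lip}
Fix $A\ge1$, and let $\mathcal K=\{x:\tn x\le A\sigma\sqrt n\}$. With respect to Euclidean norms, $\Psi$ is Lipschitz on $\mathcal K$ with constant at most $CA^{d}n^{-1/(2j)}$.
\end{lemma}

\begin{proof}
Put $\rho=A\sigma\sqrt n$. As $\mathcal K$ is convex, it is enough to bound the derivative of $\Psi$ at $x\in\mathcal K$ in a direction $y$. Up to the order of the factors, this derivative is the sum of the tensors
\begin{equation}\label{eq:piece}
\sum_{\gamma\in\Delta}y^l_{(\gamma,a)}\otimes\bigotimes_{m\in S\smallsetminus\{l\}}x^m_{(\gamma,a)}\otimes\bigotimes_{m\notin S}b^m_{(\gamma,a)},
\end{equation}
over $a\in[s]$, $S\subseteq[j]$ with $|S|\ge2$, and $l\in S$. There are boundedly many of these.

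In \eqref{eq:piece}, different $S$-families contribute tensors with disjoint supports. Within one family $F$, the last factor is a fixed tensor of norm at most $C$. The rest of its contribution flattens to the matrix $YK^T$, where the columns of $Y$ are the $y_c^l$ and the columns of $K$ are the $\bigotimes_{m\in S\smallsetminus\{l\}}x_c^m$, for those $c\in F$ with the given $a$. Since $\|YK^T\|\le\|Y\|\,\|K\|_\op$, it remains to bound $\|K\|_\op$.

The matrix $K^TK$ is the entrywise product of $|S|-1$ Gram matrices. Recall Schur's inequality, $\|M\circ M'\|_\op\le\|M\|_\op\max_iM'_{ii}$ for positive semidefinite $M,M'$ \cite[\S5.3]{HJ}. For any one $m\in S\smallsetminus\{l\}$ it gives $\|K\|_\op\le\rho^{|S|-2}\|X^m_F\|_\op$. Now $F$ is a disjoint union of $q^{|S|-2}$ families for the set $\{l,m\}$, so $\|X^m_F\|_\op^2\le q^{|S|-2}\rho^2$. Using $\rho=A\sqrt{h/n}$ and $h^j=n$, we obtain
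$$\|K\|_\op\le\rho\,(\rho\sqrt q)^{|S|-2}\le A^d\,h^{(j-1)/2}n^{-1/2}=A^dn^{-1/(2j)}.$$
\end{proof}

\subsection{Solving the equation}

We wish to solve $\Phi(x)=\sigma OZ$. Lemma \ref{lem:lip} gives a contraction in the Euclidean norm, but only on a set defined by a different norm. We therefore first solve a modified equation, and then use concentration to show that the modification has no effect.

\smallskip

\begin{proposition}\label{prop:solve}
For all large $q$ there is a $C\sigma$-Lipschitz map $Z\mapsto x(Z)$ with the following properties.
\begin{romannum}
\item The mean $\bar x=\E\,x(Z)$ satisfies $\bar x^l_{(\gamma,a)}=e_{\gamma_l}\otimes y_a^l$, where $\|y_a^l\|\le C\sigma\sqrt n$.
\item With probability tending to 1, $\Phi(x(Z))=\sigma OZ$.
\end{romannum}
\end{proposition}

\begin{proof}
Let $A$ be a constant to be chosen, and let $\Pi$ be the Euclidean nearest-point projection onto $\mathcal K$. As $\mathcal K$ is closed, convex, and $\mathcal G$-invariant, $\Pi$ is 1-Lipschitz and commutes with $\mathcal G$. By Lemma \ref{lem:lip}, once $q$ is large in terms of $A$, the map $R\circ\Psi\circ\Pi$ is $\frac12$-Lipschitz. For every $Z$, the equation
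\begin{equation}\label{eq:fixed}
x=R\big(\sigma OZ-\Psi(\Pi x)\big)
\end{equation}
then has a unique solution $x(Z)$. We have $x(0)=0$, and subtracting two instances of \eqref{eq:fixed} shows that $x(Z)$ is $2\|R\|_\op\sigma$-Lipschitz. This bound does not involve $A$, and neither do the constants in the next two paragraphs.

By uniqueness and Lemma \ref{lem:sym}, the map $OZ\mapsto x$ commutes with $\mathcal G$. Since the law of $OZ$ is invariant, $\bar x$ is fixed by $\mathcal G$, and so has the form in (i). Moreover,
$$q^{(d-1)/2}\|y_a^l\|\le\|\bar x\|\le C\sigma\,\E\|Z\|\le C\sigma n^{d/2},$$
which proves (i). In a family $F$ for a two-element set containing $l$, each value of $\gamma_l$ comes from exactly one $\gamma$. The matrix $\bar X^l_F$ is thus block diagonal, up to the order of its columns, with all blocks equal to $(y_1^l,\dots,y_s^l)$. Hence $\tn{\bar x}\le C_1\sigma\sqrt n$ for a constant $C_1$.

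For such a family, and unit vectors $v\in\R^n$ and $w\in\R^{sq}$, the quantity $v^T(X_F^l-\bar X_F^l)w$ is a $C\sigma$-Lipschitz function of $Z$ with mean zero. The two unit spheres have $\frac14$-nets of sizes at most $9^n$ and $9^{sq}$, and the operator norm of a matrix is at most twice the maximum absolute value of its bilinear form on these nets. There are $O(n^{d-2})$ choices of $F$ and $l$. By \eqref{eq:conc} and a union bound, there is a constant $C_2$ such that $\tn{x-\bar x}\le C_2\sigma\sqrt n$ with probability at least $1-e^{-n}$.

Take $A=1+C_1+C_2$. With this probability $x\in\mathcal K$, so $\Pi x=x$. Applying $\Lambda$ to \eqref{eq:fixed} then gives $\Lambda x+\Psi(x)=\sigma OZ$.
\end{proof}

\subsection{The envelope}

It remains to return to the original basis and estimate the entries.

\smallskip

\begin{proof}[of Theorem \ref{thm:upper}]
With $x=x(Z)$ as in Proposition \ref{prop:solve}, put
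$$p_c^l=O_l(b_c^l+\bar x_c^l),\qquad z_c^l=O_l(x_c^l-\bar x_c^l).$$
Then $z_c^l=0$ for $l>j$, and with probability tending to 1,
$$Z=\sigma^{-1}\sum_c(p_c^1+z_c^1)\otimes\cdots\otimes(p_c^d+z_c^d).$$
The entry of the envelope at $i=(i_1,\dots,i_d)$ is at most $\sigma^{-1}\sum_{S\subseteq[j]}E_S(i)$, where
$$E_S(i)=\sum_c\ \prod_{l\in S}|z_c^l(i_l)|\ \prod_{l\in[d]\smallsetminus S}|p_c^l(i_l)|.$$
We show that, with probability tending to 1, $E_S(i)\le Cn^{-1/2}$ for all $S$ and $i$. This suffices, since $\sigma^{-1}n^{-1/2}=\sqrt{n/h}=\kappa_j$.

By \eqref{eq:spread}, Proposition \ref{prop:solve}(i), and the inequality $\sigma\sqrt n\le1$, the second product in $E_S(i)$ is at most $Ch^{-(j-|S|)/2}$. It vanishes unless, for each $l\notin S$, $\gamma_l$ lies in the coset of $H_l$ determined by $i_l$. Let $I$ be the set of indices $c=(\gamma,a)$ meeting these conditions. Then
\begin{equation}\label{eq:count}
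|I|=s\prod_{l\in S}\frac q{|H_l|}\asymp(n/h)^{|S|}.
\end{equation}
Indeed, if $S$ is empty there is exactly one possible $\gamma$, because $\Gamma=H_1\oplus\cdots\oplus H_j$. Otherwise there are $q^{|S|-1}\prod_{l\notin S}|H_l|$ possibilities, and $\prod_l|H_l|=q$. In particular, $E_\emptyset(i)\le Ch^{-j/2}=Cn^{-1/2}$.

Now suppose $m=|S|\ge1$. By H\"older's inequality,
$$E_S(i)\le Ch^{-(j-m)/2}\prod_{l\in S}f_l,\qquad\text{where } f_l=\Big(\sum_{c\in I}|z_c^l(i_l)|^m\Big)^{1/m}.$$
The array of all the $z_c^l$ is a $C\sigma$-Lipschitz function of $Z$ with mean zero. So \eqref{eq:conc} gives $\E|z_c^l(i_l)|^m\le C\sigma^m$, and then Jensen's inequality and \eqref{eq:count} give $\E f_l\le C\sigma n/h$. As a function of $Z$, $f_l$ is $C\sigma$-Lipschitz if $m\ge2$, and $C\sigma\sqrt{n/h}$-Lipschitz if $m=1$. In either case, \eqref{eq:conc} shows that
$$f_l\le C\sigma n/h=Ch^{-1/2}$$
except with probability $\exp(-\Omega(n/h))$. Since $n/h\ge\sqrt n$, we may take a union bound over the $O(n^d)$ choices of $i$, $S$, and $l$. This yields $E_S(i)\le Ch^{-j/2}=Cn^{-1/2}$, and proves the theorem when $n=kq$.

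\smallskip

For general $n$, let $q_0$ be as in Proposition \ref{prop:zero}, and fix $k_0\ge q_0/\epsilon$ large enough that the proposition applies to all multiples $k\ge k_0$ of $q_0$. Choose a power $q$ of 2 with $k_0\le n/q<2k_0$, and let $k$ be the least multiple of $q_0$ with $k\ge n/q$. Then $n\le kq\le(1+\epsilon)n$, and only finitely many values of $k$ occur. View $Z$ as a subtensor of a noise tensor with side $kq$, decompose the larger tensor, and restrict the terms. This gives at most $(1+\epsilon)^dn^{d-1}/j$ terms, with the required bound on the envelope. Since $\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\section{Application to real tensors}\label{sec:real}

It is familiar that the terms of a low-rank approximation can grow without bound while nearly cancelling, as happens for a tensor whose rank exceeds its border rank \cite{dSL}. Theorems \ref{thm:lower} and \ref{thm:upper} show that for a random tensor, polynomially large cancellation is unavoidable in any decomposition substantially shorter than the one by fibers. They also give its exact order of magnitude.

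\smallskip

\begin{theorem}\label{thm:real}
Let $2\le j\le d$ and $1/j<\alpha<1/(j-1)$, and let $Z$ be a noise tensor. There are constants $c,C>0$ such that, with probability tending to 1, the following hold.
\begin{romannum}
\item Some decomposition of $Z$ with at most $\alpha n^{d-1}$ terms has an envelope whose entries are all at most $Cn^{(j-1)/(2j)}$.
\item Every decomposition with at most $\alpha n^{d-1}$ terms, of any tensor at distance less than $c\sqrt N$ from $Z$, has an envelope whose entries have root mean square at least $cn^{(j-1)/(2j)}$.
\end{romannum}
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{thm:upper}. For the second, apply Theorem \ref{thm:lower} with $j-1$ in place of $j$, and with $\epsilon=1-\alpha(j-1)$, $Y=Z$, and $Y_0=0$. Choose $B$ to bound the density of an entry and to ensure that $\|Z\|\le B\sqrt N$ with probability tending to 1. Then choose a constant $\eta$ with $C_0B^2\eta^{\epsilon/2}\le1/2$.
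\end{proof}

\smallskip

For a Gaussian $n\times n\times n$ tensor, for example, $n^2$ terms need no cancellation at all. With $0.99n^2$ terms the cancellation must be of order $n^{1/4}$, and this order also suffices for $0.51n^2$ terms. With $0.49n^2$ terms it must be of order $n^{1/3}$, which in turn suffices for $0.34n^2$ terms.

\section{Application to a stochastic model}\label{sec:stat}

We now return to the latent class model. The center of the perturbation need not be uniform. Call a sequence of nonnegative tensors $P_0$, one for each $n$, a \emph{background} if $\|P_0\|=O(\sqrt N)$, and $P_0$ is a sum of $o(n^{d-1})$ nonnegative rank-1 tensors, one of which has all entries at least some constant $a>0$. The simplest example is $P_0=J$.

\smallskip

\begin{theorem}\label{thm:main}
Let $P_0$ be a background, $Z$ a noise tensor, and $0<\epsilon<1$. There are constants $c,C>0$ such that, for any $\delta=\delta(n)\in(0,1]$, the tensor $P=P_0+\delta Z$ has the following properties with probability tending to 1.
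\begin{romannum}
\item If $2\le j\le d$ and $\delta\le c/\kappa_j$, then $P$ is nonnegative and
$$\rkp P\le(1+\epsilon)\,n^{d-1}/j.$$
\item If $1\le j\le d$ and $\delta\ge C/\kappa_{j+1}$, then every nonnegative tensor $Q$ with $\|P-Q\|<c\,\delta\sqrt N$ satisfies
$$\rkp Q>(1-\epsilon)\,n^{d-1}/j.$$
\end{romannum}
\end{theorem}

\begin{proof}
For (i), write each factor of the distinguished term of $P_0$ as a constant vector, equal to its least entry, plus a nonnegative vector. Expanding shows that this term, minus $aJ$, is a sum of at most $2^d$ nonnegative rank-1 tensors. Thus $\rkp(P_0-aJ)=o(n^{d-1})$.

Choose an integer $b\ge4dj/\epsilon$. By Theorem \ref{thm:upper}, with probability tending to 1 the tensor $\delta Z/a$ has a decomposition with at most $(1+\epsilon/2)n^{d-1}/j$ terms, whose envelope has entries $O(\delta\kappa_j)$. If $c$ is small enough, Proposition \ref{prop:positive} applies, and gives
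$$\rkp(aJ+\delta Z)\le(1+\epsilon/2)n^{d-1}/j+d\lceil n/b\rceil n^{d-2}\le(1+3\epsilon/4+o(1))\,n^{d-1}/j.$$
Adding $P_0-aJ$ proves (i).

\smallskip

For (ii), choose $B\ge1$ to bound the density of an entry of $Z$, and so that $\|P_0\|\le B\sqrt N$ and, with probability tending to 1, $\|Z\|\le B\sqrt N$. Choose $\eta\le1$ with $C_0B^2\eta^{\epsilon/2}\le1/2$, and let $r=\lfloor(1-\epsilon)n^{d-1}/j\rfloor$.

Suppose that $\|Z\|\le B\sqrt N$, $\rkp Q\le r$, and $\|P-Q\|<\eta\delta\sqrt N$. Then $\|Q\|\le3B\sqrt N$. Since a nonnegative decomposition of $Q$ has envelope $Q$, we have $Q/\delta\in\mathcal T(r,3B/\delta)$. Thus $Y=P/\delta$ is at distance less than $\eta\sqrt N$ from this set. If $C$ is large enough, then $3B/\delta\le c_0\epsilon^{1/4}\eta\kappa_{j+1}$, and Theorem \ref{thm:lower}, with $Y_0=P_0/\delta$, bounds the probability of this event by $2^{-N}$.
\end{proof}

\smallskip

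Letting $\epsilon$ tend to 0, and using the decomposition by fibers when $j=1$, we obtain the phases described in the introduction.

\smallskip

\begin{corollary}\label{cor:phases}
Let the entries of $P$ be independent and uniform on $[1-\delta,1+\delta]$, where $0<\delta\le1$, and let $1\le j\le d$. Suppose that $\delta\kappa_j\to0$ if $j>1$, and that $\delta\kappa_{j+1}\to\infty$ if $j<d$. Then
$$\frac{\rkp P}{n^{d-1}}\longrightarrow\frac1j\quad\text{in probability.}$$
\end{corollary}

The first phase also describes the probability simplex as a whole.

\smallskip

\begin{corollary}\label{cor:simplex}
There is a constant $C$, depending only on $d$, such that the latent class model with at most $(1-C/\log n)\,n^{d-1}$ classes occupies a fraction $O(1/N)$ of the volume of the probability simplex.
\end{corollary}

\begin{proof}
Let $Y$ have independent exponential entries of mean 1. Then $Y/\|Y\|_1$ is uniform on the simplex, and Chebyshev's inequality gives $\|Y\|\le2\sqrt N$ with probability $1-O(1/N)$. On this event, $\rkp Y\le r$ implies $Y\in\mathcal T(r,2)$. Apply Theorem \ref{thm:lower} with $j=1$, $B=\kappa=2$, $Y_0=0$, $\eta=n^{-1/5}$, and $\epsilon=C/\log n$. Its hypothesis on $\kappa$ holds for large $n$, since $\kappa_2=n^{1/4}$. The resulting bound is $(4C_0e^{-C/10})^N$, which is at most $2^{-N}$ if $C$ is large.
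\end{proof}

\smallskip

\noindent
\textit{Remark.} By Lemma \ref{lem:span} with $j=d$, and the Zariski density of positive parameters, the model has full dimension once $r\ge(1+o(1))n^{d-1}/d$. From that point on no invariant can exclude any distribution. Corollary \ref{cor:simplex} shows that the inequalities still exclude nearly all distributions, until $r$ is almost $d$ times as large.

\section{Application to contingency tables}\label{sec:tables}

In statistical practice the perturbation is sampling error, and its relative size is set by the number of observations. Let $X$ be an $n\times\cdots\times n$ table of independent Poisson counts, each of mean $\lambda$. The underlying distribution is uniform, so a single class describes it, and any further classes serve only to fit noise. We measure the lack of fit of the model with $r$ classes by
$$\chi^2_r=\inf\big\{\|X-Q\|^2/\lambda\ :\ Q\text{ nonnegative},\ \rkp Q\le r\big\}.$$
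The true mean $Q=\lambda J$ gives a value close to $N$. Counting parameters suggests that the noise can be fitted entirely when $r$ reaches about $n^{d-1}/d$. This is correct only for sufficiently large samples.

\smallskip

\begin{proposition}\label{prop:tables}
Let $\lambda=n^\theta$, where $\theta>0$ is not one of $\frac12,\frac23,\dots,\frac{d-1}d$. Let $j$ be the largest element of $[d]$ with $(j-1)/j<\theta$, and let $0<\epsilon<1$.
\begin{romannum}
\item If $r\ge(1+\epsilon)n^{d-1}/j$, then $\chi_r^2/N\to0$ in probability.
\item If $r\le(1-\epsilon)n^{d-1}/j$, then $\chi^2_r/N$ exceeds a positive constant with probability tending to 1.
\end{romannum}
\end{proposition}

\begin{proof}
As $\lambda\to\infty$, a standardized Poisson variable converges in law to a standard normal one, and both have second moment 1. They can therefore be coupled so that their difference tends to 0 in mean square. Do this independently in each cell, and put $\delta=\lambda^{-1/2}$. We obtain a Gaussian noise tensor $Z$ such that $P=J+\delta Z$ satisfies
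$$\frac{\|X/\lambda-P\|}{\delta\sqrt N}\longrightarrow0\quad\text{in probability.}$$
Now $\sqrt{\chi_r^2/N}$ is the distance from $X/\lambda$ to the tensors of nonnegative rank at most $r$, divided by $\delta\sqrt N$. By the choice of $j$, we have $\delta\kappa_j\to0$, and $\delta\kappa_{j+1}\to\infty$ if $j<d$. Thus both statements follow from Theorem \ref{thm:main}, apart from (i) when $j=1$. In that case $\chi^2_r=0$, by the decomposition into fibers.
\end{proof}

\smallskip

For three variables, then, the number of classes needed to absorb the sampling noise falls from $n^2$ to $n^2/2$ as the mean count per cell passes $n^{1/2}$, and from $n^2/2$ to $n^2/3$ as it passes $n^{2/3}$.

\medskip

We close with two questions that our arguments leave open. The first is whether, for $\delta=t/\kappa_j$ with $t$ fixed, the ratio $\rkp P/n^{d-1}$ in Corollary \ref{cor:phases} has a limit, and how such a limit passes from $1/j$ to $1/(j-1)$ as $t$ grows. The second is whether Theorem \ref{thm:upper} holds for every tensor with entries in $[-1,1]$. If it does, then together with Theorem \ref{thm:main}(ii) it would determine the order of magnitude of the largest cube about the uniform distribution contained in the model with $\alpha n^{d-1}$ classes, for $1/j<\alpha<1/(j-1)$.

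\end{document}
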